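\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\MS}{\mathbb{S}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\TMF}{\mathit{TMF}}
\newcommand{\Gal}{\mathit{Gal}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tate}{Tate}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
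\newtheorem{prop}[equation]{Proposition}
\newtheorem{rmk}[equation]{Remark}
\newtheorem*{thm*}{Theorem}

\title{Finite subgroups, supersingular curves, and the spectrum $Q(\ell)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Behrens proved that his spectrum $Q(\ell)$, which is assembled from $\TMF$
and $\TMF_0(\ell)$, is $K(2)$-locally the homotopy fixed point spectrum of
Morava $E$-theory for a group of quasi-isogenies of a supersingular curve,
extended by Frobenius. We give a short proof, valid for all distinct primes
$p$ and $\ell$. Both spectra are identified with the limit of Morava
$E$-theory over the category of supersingular curves and $\ell$-power
isogenies. The proof needs no Tate modules, no results on buildings, and no
orbit decompositions for the group of quasi-isogenies.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

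\subsection{Background}

Let $p$ and $\ell$ be distinct primes. Put $k=\overline{\FF}_p$, and let
$\sigma\in\Gal=\Gal(k/\FF_p)$ be the Frobenius. The height $n$ Morava
$E$-theory $E_n$ with residue field $k$ carries an action of the profinite
group $\GG_n=\MS_n\rtimes\Gal$, whose homotopy fixed points are the
$K(n)$-local sphere \cite{DH}. At height one this group can be replaced by a
dense discrete subgroup. For suitable $\ell$, the result is the familiar
description of $S_{K(1)}$ as the fiber of $\psi^\ell-1$ on $\mathit{KO}_p$.

Behrens \cite{B06} proposed a height two counterpart $Q(\ell)$ of this fiber.
It is the totalization of a diagram
$$ \TMF\Rightarrow\TMF_0(\ell)\times\TMF\Rrightarrow\TMF_0(\ell) $$
whose maps come from isogenies of elliptic curves. Throughout,
$Q(\ell)_{K(2)}$ means the $K(2)$-local form constructed in
\cite[\S6.1]{B07}. We recall it in Section~\ref{sec:diagram}.

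\subsection{The fixed point theorem}

Let $C$ be a supersingular elliptic curve over $k$ with a model over $\FF_p$,
and take $E_2$ to be the $E$-theory of its formal group. The group
$\Gamma=(\End(C)[1/\ell])^\times$ consists of the quasi-isogenies
$\ell^{-r}f$, where $f$ is an endomorphism of $\ell$-power degree. Its action
on the formal group makes
$$ \Gamma_{\Gal}=\Gamma\rtimes\sigma^\ZZ $$
a subgroup of $\GG_2$. We regard $\Gamma_{\Gal}$ as a discrete group. Our
purpose is to give a simpler proof of the main theorem of \cite{B07}, which is
Theorem~6.2.1 there.

\begin{thm*}[Theorem~\ref{thm:main}]
There is a natural equivalence of $E_\infty$-ring spectra
$Q(\ell)_{K(2)}\simeq E_2^{h\Gamma_{\Gal}}$.
\end{thm*}

\subsection{Isogenies in place of the group}

The proof in \cite{B07} lets $\Gamma$ act on the Bruhat--Tits building of
$GL_2(\QQ_\ell)$ and quotes the contractibility of the building. Lattices in
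the Tate module are converted into ``virtual subgroups'' of $C$ by the Weil
pairing. After an isogeny has been chosen from $C$ to each supersingular
curve, the orbits, stabilizers, face maps and Frobenius action are computed in
terms of these choices and matched with $Q(\ell)$. A later treatment
\cite[\S\S3--5]{B09}, following Behrens and Lawson \cite{TAF}, is adelic and
more general. It uses Lurie's theorem on $p$-divisible groups, smooth actions
of adelic groups on spectra, and a contraction of the building with good
equivariance properties.

We work with the category $\calI$ of all supersingular curves and
$\ell$-power isogenies, where isogenies may be semilinear for a power of
$\sigma$. Morava $E$-theory is a contravariant functor $E$ on $\calI$, and we
show that
$$ E_2^{h\Gamma_{\Gal}}\;\simeq\;\lim_{\calI^\op}E\;\simeq\;Q(\ell)_{K(2)}. $$
The first equivalence holds because $\calI$ is connected and the denominator
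of a quasi-isogeny can be cleared. For the second, we attach to each curve its
chains of finite $\ell$-subgroups $H_0<\dots<H_n$ with $\ell H_n\le H_0$.
These form a complex, which is contractible because $\ell H\ne H$ for $H\ne0$.
So they resolve the one-point presheaf on $\calI$. By the universal property
of a quotient curve, $E$ takes this resolution to the diagram defining
$Q(\ell)_{K(2)}$.

Since Frobenius is among the morphisms of $\calI$, there is no Galois
equivariance to verify. Since the resolution consists of presheaves of sets,
there is no homotopy coherence to verify.

\begin{rmk}
The ingredients have the following precedents.
\begin{itemize}
\item Our complex for a curve $A$ is isomorphic to the part of the building
used in \cite{B07} spanned by the lattices containing $T_\ell A$. The
description of $Q(\ell)$ by chains of isogenies is from \cite{B06}, which
credits Rezk with a version using flags of subgroups. The simplification here
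comes from treating the chains as a presheaf on $\calI$, before any isogeny is
inverted.
\item Rezk \cite{Rezk} computes the cohomology of closely related complexes of
chains of subgroups, and notes their connection with approximations to the
$K(2)$-local sphere. Baker \cite{Baker} had earlier used categories of
supersingular isogenies in elliptic cohomology.
\item Keeping only those chains in a nerve whose composite divides a
distinguished morphism, here $[\ell]$, is the idea of the Garside nerve. See
Charney, Meier and Whittlesey \cite{CMW}, who build on work of Bestvina, and
Bessis \cite[\S7]{Bessis}. The link with buildings is explained in
\cite[\S5.1]{HH}. Our contractibility proof is a standard descending link
argument, and uses no results from these papers.
\end{itemize}
\end{rmk}

\subsection{Organization of the paper}

Section~\ref{sec:I} introduces $\calI$ and compares it with $\Gamma_{\Gal}$.
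Section~\ref{sec:S} constructs the resolution. Section~\ref{sec:tmf} recalls
the $K(2)$-local spectra of topological modular forms, and
Section~\ref{sec:Q} proves the theorem.

All limits and colimits are homotopy limits and colimits, formed in
$\infty$-categories. Groupoids are identified with their classifying spaces.

\section{The category of isogenies}\label{sec:I}

\subsection{The category $\calI$}\label{sec:isog}

The objects of $\calI$ are the supersingular elliptic curves over $k$. A
morphism $f\colon A\to B$ is a composite
$$ A\longrightarrow\tau^*B\longrightarrow B, $$
where $\tau$ is an automorphism of $\spec k$ lying in $\sigma^\ZZ$, the first
map is an isogeny over $k$ of degree $\ell^r$ with $r\ge0$, and the second is
the projection. We call $f$ \emph{linear} if $\tau=1$. The rule
$x\mapsto fx\tau^{-1}$ defines a surjective homomorphism $A(k)\to B(k)$ whose
kernel has order $\ell^r$. Subgroups, kernels and preimages always refer to
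$k$-points.

We need two elementary facts \cite[III.4.10--4.12, III.6.4]{Silverman}. Their
semilinear forms follow from the usual ones because $\tau^*B\to B$ is an
isomorphism in $\calI$.
\begin{enumerate}
\item[(a)] Every finite $\ell$-subgroup $H\le A$ is the kernel of a linear
morphism $\rho_H\colon A\to A/H$. Any morphism out of $A$ with kernel $H$
equals $\alpha\rho_H$ for a unique isomorphism $\alpha$ of $\calI$.
\item[(b)] The morphisms $[\ell]$ commute with all morphisms of $\calI$, and
$A[\ell]\cong(\ZZ/\ell)^2$.
\end{enumerate}

\subsection{Inverting $\ell$}

Enlarge $\calI$ to a category $\calG$ with the same objects by allowing all
morphisms $\ell^{-r}f$, formed in $\Hom(A,\tau^*B)\otimes\QQ$, with $f$ in
$\calI$. Dual isogenies show that $\calG$ is a groupoid. The linear
automorphisms of $C$ in $\calG$ form the group $\Gamma$, and the model over
$\FF_p$ gives an automorphism of $C$ covering $\sigma$. Thus
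\begin{equation}\label{eq:aut}
\aut_\calG(C)=\Gamma_{\Gal}.
\end{equation}

\begin{lem}\label{lem:cofinal}
For every functor $F$ from $\calG^\op$ to a complete $\infty$-category, the
restriction map $\lim_{\calG^\op}F\to\lim_{\calI^\op}F$ is an equivalence.
\end{lem}

\begin{proof}
By Quillen's Theorem~A, in the form \cite[Thm.~4.1.3.1]{HTT}, it suffices to
show that the comma category $B\downarrow\calI$ is weakly contractible for
each $B\in\calG$. Its objects are the morphisms $f\colon B\to A$ of $\calG$.
There is one morphism from $f$ to $f'$ if $f'f^{-1}$ lies in $\calI$, and none
otherwise. Every $f$ therefore maps to $[\ell^r]\colon B\to B$ for all large
$r$. So the comma category is a nonempty directed preorder, and is weakly
contractible.
\end{proof}

\subsection{Connectivity}

The next statement is classical. A stronger form, \cite[Cor.~77]{Kohel}, is
quoted without proof in \cite{B07}, and a reader content to do the same may
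pass to Section~\ref{sec:S}. For completeness we include a proof which avoids
quaternion algebras. The idea of using invariant divisors on the Hecke
correspondence is taken from Krishnamoorthy \cite[Thm.~9.6]{Kri}; see also
\cite{Bel}.

\begin{prop}\label{prop:connected}
Any two objects of $\calI$ are joined by a linear morphism.
\end{prop}

\begin{proof}
We use the following standard facts \cite{KM}. The stack $\calM$ of all
elliptic curves over $k$ is smooth of dimension one and has finitely many
supersingular points. The two maps $\calM_0(\ell)\to\calM$ sending $(A,H)$ to
$A$ and to $A/H$ are \'etale. The coarse space $Y$ of $\calM_0(\ell)$ is a
smooth curve, on which $j=j(A)$ and $j'=j(A/H)$ are finite maps to the affine
line.

Suppose the proposition fails. Then the supersingular points split into two
nonempty sets $T_1$ and $T_2$, each closed under isogenies of degree $\ell$.
Let $e_A$ be the order of vanishing of $j-j(A)$ on $\calM$ at a supersingular
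point $A$, and let $e>0$ be a common multiple of the $e_A$. Put
$$ R_i(t)=\prod_{A\in T_i}(t-j(A))^{e/e_A},\qquad m_i=\deg R_i,\qquad
R=R_1^{m_2}/R_2^{m_1}. $$
Then $R$ is nonconstant and $R(\infty)=1$. On $\calM$, the function $R(j)$ has
order $em_2$ along $T_1$, order $-em_1$ along $T_2$, and order $0$ elsewhere.
So it has the same order at $A$ as at $A/H$. By \'etaleness, $R(j)/R(j')$ is a
unit on $\calM_0(\ell)$, and hence on $Y$. At each point at infinity of $Y$
both $j$ and $j'$ have poles, so this unit takes the value $1$ there. It is
thus regular on the smooth completion of $Y$, and equals $1$ on every
component.

Now evaluate on the Tate curve over $k((q))$, for which
$\Tate(q)/\mu_\ell\cong\Tate(q^\ell)$. The power series
$s(q)=R(j(\Tate(q)))$ satisfies $s(q)=s(q^\ell)$, so it is constant. This is
impossible, since $j(\Tate(q))=q^{-1}+\cdots$ is transcendental over $k$.
\end{proof}

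\section{The complex of finite subgroups}\label{sec:S}

\subsection{A resolution of the point}

For $A\in\calI$, let $\calS_n(A)$ be the set of strictly increasing chains of
finite $\ell$-subgroups of $A$
$$ H_0<H_1<\dots<H_n\qquad\text{with}\qquad \ell H_n\le H_0. $$
The face map $d_i$ omits $H_i$. Morphisms of $\calI$ are surjective on points,
with finite $\ell$-groups as kernels, so taking preimages makes
$\calS_\bullet$ a semi-simplicial presheaf of sets on $\calI$. Since $H_n/H_0$
lies in $(A/H_0)[\ell]$, the presheaf $\calS_n$ is empty for $n>2$.

\begin{lem}\label{lem:contract}
For every $A$, the realization $|\calS_\bullet(A)|$ is contractible.
\end{lem}

\begin{proof}
The realization is a simplicial complex whose vertices are the finite
$\ell$-subgroups of $A$. There are finitely many of each order. Build the
complex one vertex at a time, in order of nondecreasing size, starting from
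$0$. When $G\ne0$ is added, the new simplices are the chains with largest
member $G$. We are therefore attaching a cone along the order complex of the
poset
$$ \{H:\ \ell G\le H<G\}. $$
As $\ell G\neq G$, this poset has the least element $\ell G$, so its order
complex is contractible. Hence every stage is contractible, and so is their
union.
\end{proof}

\subsection{The presheaves of simplices}

By a \emph{groupoid of curves} we mean an essentially small groupoid $\calN$
with a functor $\calN\to\calI$, written $x\mapsto A_x$. It determines a
presheaf of spaces
$$ P\calN=\colim_{x\in\calN}\,\calI(-,A_x). $$
Concretely, $P\calN(B)$ is the groupoid of pairs $(x,\,f\colon B\to A_x)$. Its
morphisms are the morphisms of $\calN$ compatible with the maps from $B$.

Let $\calX$ be the groupoid of objects and isomorphisms of $\calI$. Let
$\calX_0(\ell)$ be the groupoid of pairs $(A,H)$ with $H\le A$ of order
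$\ell$, and isomorphisms of $\calI$ respecting the subgroups. Similarly, let
$\calN_n$ be the groupoid of pairs $(A,H_\bullet)$ with
$H_\bullet\in\calS_n(A)$ and $H_0=0$. By (b), the chains beginning with $0$
are
$$ (0),\qquad (0<H),\qquad (0<A[\ell]),\qquad (0<H<A[\ell]), $$
where $H$ has order $\ell$. Hence
\begin{equation}\label{eq:N}
\calN_0=\calX,\qquad \calN_1=\calX_0(\ell)\amalg\calX,\qquad
\calN_2=\calX_0(\ell).
\end{equation}

\begin{lem}\label{lem:terms}
The map $P\calN_n\to\calS_n$ sending $(A,H_\bullet,f)$ to $f^{-1}H_\bullet$ is
an equivalence.
\end{lem}

\begin{proof}
Let $G_\bullet\in\calS_n(B)$. The fiber over $G_\bullet$ contains
$(B/G_0,\,G_\bullet/G_0,\,\rho_{G_0})$. Any object $(A,H_\bullet,f)$ of the
fiber has $\ker f=G_0$ and $H_\bullet=f(G_\bullet)$. By (a), it is isomorphic
to the first object in exactly one way. So the fiber is contractible.
\end{proof}

\section{Topological modular forms at height two}\label{sec:tmf}

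\subsection{Morava $E$-theory on presheaves}

The Goerss--Hopkins--Miller theorem \cite[\S7]{GH} attaches an
$E_\infty$-ring $E(k',F)$ to each formal group $F$ of finite height over a
perfect field $k'$ of characteristic $p$. It is contravariantly functorial for
base change and isomorphisms. At height two,
$$ \pi_*E(k',F)=\WW(k')[[u_1]][u^{\pm1}]. $$
Since $\ell\ne p$, the morphisms of $\calG$ induce semilinear isomorphisms of
formal groups. We obtain a functor
$$ E\colon\calG^\op\to\{E_\infty\text{-rings}\},\qquad
E(A)=E(k,\widehat A). $$
By definition $E_2=E(C)$, and $g\in\Gamma_{\Gal}$ acts on it by $E(g^{-1})$.

The restriction of $E$ to $\calI$ extends uniquely, along the Yoneda
embedding, to a contravariant functor on presheaves of spaces on $\calI$ which
takes colimits to limits \cite[Thm.~5.1.5.6]{HTT}. We call the extension $E$
as well. The one-point presheaf $*$ is the colimit of the Yoneda embedding, so
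\begin{equation}\label{eq:values}
E(*)=\lim_{\calI^\op}E,\qquad E(P\calN)=\lim_{x\in\calN^\op}E(A_x).
\end{equation}

\subsection{Galois and Frobenius fixed points}

In \cite[\S\S5.5--5.6]{B07}, the spectra $\TMF_{K(2)}$ and
$\TMF_0(\ell)_{K(2)}$ are constructed as
\begin{equation}\label{eq:tmf}
\Bigl(\prod_x E(A_x)^{h\aut_k(x)}\Bigr)^{h\Gal}.
\end{equation}
Here $x$ runs over the finitely many $k$-isomorphism classes of objects of
$\calX$, respectively $\calX_0(\ell)$, and the Galois fixed points are
continuous. We use two standard properties of continuous fixed points of
Morava $E$-theory \cite{DH,BD}, \cite[\S5.4]{Rognes}. They can be iterated
along closed normal subgroups, and
$$ E(k,F)^{h\Gal(k/k_0)}\simeq E(k_0,F) $$
when $F$ is defined over a finite field $k_0$.

\begin{lem}\label{lem:frob}
Restriction from $\Gal$ to $\sigma^\ZZ$ gives equivalences
$$ \TMF_{K(2)}\to E(P\calX),\qquad
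\TMF_0(\ell)_{K(2)}\to E(P\calX_0(\ell)). $$
\end{lem}

\begin{proof}
Let $G_x$ be the profinite group of automorphisms of $x$ covering arbitrary
elements of $\Gal$. Let $W_x\le G_x$ be the dense subgroup of those covering
elements of $\sigma^\ZZ$; this is the automorphism group of $x$ in our
groupoid. Collect the factors of (\ref{eq:tmf}) into Galois orbits, which are
also the $\sigma^\ZZ$-orbits. Each map in the statement is then a product of
restriction maps
$$ E(A_x)^{hG_x}\to E(A_x)^{hW_x}. $$

A model of $x$ over a finite field $k_0$ gives an open subgroup
$N=\Gal(k/k_0)$ of $G_x$, which is normal once $k_0$ is suitably enlarged. Let
$\varphi\in N$ be the Frobenius over $k_0$. Then $W_x\cap N=\varphi^\ZZ$, and
$W_x/\varphi^\ZZ=G_x/N$ is finite. It therefore suffices to show that
$$ E(k_0,\widehat A_x)\simeq E(A_x)^{hN}\to E(A_x)^{h\varphi^\ZZ} $$
is an equivalence. The target is the fiber of $\varphi-1$. Choose $u_1$ and
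$u$ in $\pi_*E(k_0,\widehat A_x)$, so that $\varphi$ acts on
$\WW(k)[[u_1]][u^{\pm1}]$ through the coefficients. The claim now follows from
the sequence
$$ 0\to\WW(k_0)\to\WW(k)\xrightarrow{\varphi-1}\WW(k)\to0, $$
which is exact because it is exact modulo $p$ and its terms are $p$-complete
and torsion-free.
\end{proof}

\section{The spectrum $Q(\ell)$}\label{sec:Q}

\subsection{The semi-cosimplicial diagram}\label{sec:diagram}

Let $\calN$ and $\calN'$ be groupoids of curves. A functor
$v\colon\calN\to\calN'$, together with a natural morphism
$\theta\colon A_x\to A_{vx}$ in $\calI$, induces a map
$$ P\calN\to P\calN',\qquad (x,f)\mapsto(vx,\theta f). $$
In terms of (\ref{eq:values}), the resulting map
$v^*\colon E(P\calN')\to E(P\calN)$ is restriction along $v$ followed by
$E(\theta)$. A natural isomorphism $v\cong v'$ carrying $\theta$ to $\theta'$
gives a homotopy between the two maps of presheaves, and hence between $v^*$
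and $v'^*$.

The construction of $Q(\ell)_{K(2)}$ in \cite[\S6.1]{B07} uses four such
pairs.
$$
\begin{array}{l|l|l}
 & \text{functor} & \theta \\ \hline
\phi_f & (A,H)\mapsto A & \id \\
\phi_q & (A,H)\mapsto A/H & \rho_H \\
\psi_d & (A,H)\mapsto (A/H,\,A[\ell]/H) & \rho_H \\
\psi_{[\ell]} & A\mapsto A & {[\ell]}
\end{array}
$$
Note that $A[\ell]/H$ is the kernel of the isogeny dual to $\rho_H$. These
pairs give face maps between the groupoids (\ref{eq:N}):
\begin{align*}
\calX_0(\ell)\amalg\calX\to\calX&:\qquad
d_0=(\phi_q,\psi_{[\ell]}),\quad d_1=(\phi_f,\id),\\
\calX_0(\ell)\to\calX_0(\ell)\amalg\calX&:\qquad
d_0=\psi_d,\quad d_1=\phi_f,\quad d_2=\id.
\end{align*}
Two of the three semi-simplicial identities hold strictly. The third,
$\phi_q\psi_d\cong\psi_{[\ell]}\phi_f$, is given by the isomorphism
$(A/H)/(A[\ell]/H)\cong A$ which turns the composite of the two quotient maps
into $[\ell]$. Thus $P\calN_\bullet$ is a semi-simplicial presheaf, empty
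above degree two.

Behrens' diagram is obtained by applying $E$ to these same functors, isogenies
and isomorphisms. He writes them on representatives of the isomorphism
classes, which amounts to replacing each groupoid by an equivalent one, and he
takes fixed points for $\Gal$ where we use $\sigma^\ZZ$. Restriction to
$\sigma^\ZZ$ therefore maps his diagram to $E(P\calN_\bullet)$. This map is a
levelwise equivalence by Lemma~\ref{lem:frob}, so
\begin{equation}\label{eq:Q}
Q(\ell)_{K(2)}\xrightarrow{\ \simeq\ }\Tot E(P\calN_\bullet).
\end{equation}

\begin{lem}\label{lem:faces}
The maps of Lemma~\ref{lem:terms} form an equivalence
$P\calN_\bullet\simeq\calS_\bullet$ of semi-simplicial presheaves.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:terms}, all the presheaves involved are discrete. The
discrete presheaves form a full subcategory equivalent to the ordinary
category of presheaves of sets. So we need only check that the face maps agree
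on elements.

For $i>0$, the map $d_i$ leaves $A$ and $f\colon B\to A$ unchanged and omits
the $i$th member of the chain in $A$. Hence it omits the $i$th member of the
preimage chain. For $d_0$ we have
\begin{gather*}
\ker(\rho_Hf)=f^{-1}H,\qquad \ker([\ell]f)=f^{-1}A[\ell],\\
(\rho_Hf)^{-1}\bigl(0<A[\ell]/H\bigr)=\bigl(f^{-1}H<f^{-1}A[\ell]\bigr).
\end{gather*}
Thus each of $\phi_q$, $\psi_{[\ell]}$ and $\psi_d$ omits the initial member
$\ker f$.
\end{proof}

\subsection{Identification with the homotopy fixed points}

\begin{thm}\label{thm:main}
For all distinct primes $p$ and $\ell$, there is a natural equivalence of
$E_\infty$-ring spectra $Q(\ell)_{K(2)}\simeq E_2^{h\Gamma_{\Gal}}$.
\end{thm}

\begin{proof}
Consider the maps of $E_\infty$-rings
$$ E_2^{h\Gamma_{\Gal}}\longleftarrow\lim_{\calG^\op}E\longrightarrow
\lim_{\calI^\op}E=E(*)\longrightarrow\Tot E(\calS_\bullet). $$
The first is restriction to the automorphism group (\ref{eq:aut}) of $C$. It
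is an equivalence because the groupoid $\calG$ is connected
(Proposition~\ref{prop:connected}). The second is an equivalence by
Lemma~\ref{lem:cofinal}. Colimits of presheaves are computed objectwise, so
Lemma~\ref{lem:contract} says that $\colim\calS_\bullet\simeq *$. As $E$ takes
colimits to limits, the third map is an equivalence. Its target is
$Q(\ell)_{K(2)}$, by Lemma~\ref{lem:faces} and (\ref{eq:Q}). None of these
maps involves a choice beyond that of the curve $C$.
\end{proof}

\begin{rmk}
If only linear morphisms are allowed throughout, the same proof applies and
Lemma~\ref{lem:frob} is not needed. It then gives the version over $k$ proved
in \cite[\S6.2]{B07}: the spectrum $E_2^{h\Gamma}$ is the totalization of
$$
\prod_A E(A)^{h\aut_k(A)}\Rightarrow
\begin{array}{c}
\prod_{(A,H)}E(A)^{h\aut_k(A,H)}\\ \times\\ \prod_A E(A)^{h\aut_k(A)}
\end{array}
\Rrightarrow\prod_{(A,H)}E(A)^{h\aut_k(A,H)},
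$$
where the products run over $k$-isomorphism classes.
\end{rmk}

\end{document}
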